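# A short proof of graph reconstruction from path correlation data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Berkolaiko, Duffield, Ettehad and Manousakis says that, among all routed networks with given path correlation data, exactly one has no unused edge, no trivial vertex and no separable vertex. We give a one-page proof that treats general and symmetric routing together. We represent each route by an interval and glue the intervals along the measured overlaps. The vertices are then the points where overlaps end. We also show that the existence half of the theorem needs a small correction to the original conventions.

## 1. Previous work and what is new

The lengths of the overlaps of routes from a single source determine the logical tree formed by those routes; see Duffield, Horowitz, Lo Presti and Towsley [3]. For whole networks, the best known result is the main theorem of Berkolaiko, Duffield, Ettehad and Manousakis [1, Theorem 2.1]. Later work applies it to noisy data [2], or approaches the problem through optimization [5] or higher-order measurements [6]. I know of no proof other than the original one.

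That proof analyses a recursive labelling algorithm and verifies three claims: every vertex receives a label, no route misses a vertex, and no vertex receives two labels. Each claim is a separate application of a lemma on Boolean predicates. The lemma and all three arguments are then redone for symmetric routing. Existence is obtained by a cleaning procedure that rests on an outlined maximal-splitting argument.

This paper makes three contributions.

1. **A formula replaces the algorithm.** Formula (1) below gives the vertices as equivalence classes defined by the data alone. Its correctness comes from one observation about two overlapping routes. There are no labels to create or compare, and no order of execution to analyse.
2. **One proof covers both kinds of routing.** The symmetric case, with arbitrary asymmetric weights, needs only the fact that reversing routes preserves junctions and chains of routes.
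3. **The existence statement is made exact.** The cleaning in [1] can produce a graph outside the class defined there. Section 4 shows that this is unavoidable. Our class of networks contains that of [1], and both existence and uniqueness hold in it.

Several ingredients come from earlier work. Our two gluing rules are the two tests in Algorithm 1 of [1]. The fact that every vertex is a junction, and the idea of splitting and erasing vertices, are also from [1]. Gluing intervals along initial segments is the classical way to build a tree from overlap lengths, as in Chiswell [4]. The proof below uses no result from any of these papers.

## 2. Definitions and statement

### Networks and their data

A *network* consists of:

- a finite loopless directed graph with positive edge weights;
- a set $B$ of *boundary* vertices, the other vertices being *internal*;
- for each ordered pair of distinct $a,b\in B$, a simple directed path from the *source* $a$ to the *receiver* $b$, called the *route* $ab$.

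As in [1], a route contains no boundary vertices other than its ends. An edge is specified by its tail, head and weight, so parallel edges are allowed when their weights differ. Isomorphisms fix $B$ pointwise and preserve edges, weights and routes.

Two distinct routes are *siblings* if they have the same source or the same receiver. Every network is required to be *tree consistent*:

> **(T)** Siblings with the same source coincide up to some vertex and share no vertex after it. Siblings with the same receiver coincide from some vertex on and share no vertex before it.

This vertex is the *junction* $j(r,s)$ of the siblings $r,s$.

The *path correlation data* (PCD) are the lengths $|r|$ of all routes and the lengths $|r\cap s|$ of the common segments of all pairs of siblings. The only boundary vertex shared by two siblings is their common end. Hence $j(r,s)$ is internal exactly when $|r\cap s|>0$.

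There are two settings. In the *general setting* all networks are allowed. In the *symmetric setting* every edge has a reverse edge, possibly of different weight, and for every route $r=ab$ the route $\bar r=ba$ visits the same vertices in reverse order.

### Reduced networks

An edge is *unused* if it lies on no route.

An internal vertex is *trivial* in the general setting if it has at most one in-neighbour and at most one out-neighbour. It is *trivial* in the symmetric setting if it has at most two neighbours.

An internal vertex $x$ is *separable* if the sources of the routes through $x$ can be partitioned into nonempty sets $S_1,S_2$, and their receivers into nonempty sets $R_1,R_2$, so that each route through $x$ goes from $S_i$ to $R_i$ for some $i$. In the symmetric setting we also require $S_i=R_i$.

A network is *reduced* if it has no unused edge, no trivial vertex and no separable vertex. These are the three conditions of [1]. Isolated internal vertices, which [1] tacitly excludes, count as trivial here.

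### Footprints and gluing

If $x$ lies on a route $r$, its *position* $t_r(x)$ is its distance along $r$ from the source. The *table* of a network lists, for each route, its vertices and their positions. The used edges can be read off the table: they join consecutive entries, and their weights are the differences of positions.

The *footprint* of an internal vertex $x$ is
$$F(x)=\{(r,t_r(x)) : r \text{ passes through } x\},$$
where a route is named by its ordered pair of ends. Distinct vertices have disjoint footprints, because weights are positive. The route lengths and the set of footprints therefore determine the table, up to the names of internal vertices. So they determine a reduced network up to isomorphism.

The following construction uses only the PCD. Take all points $(r,t)$ with $0\le t\le |r|$. For all siblings $r,s$ and all $0\le t\le|r\cap s|$, *glue*
$$
\begin{aligned}
(r,t)\ &\text{ to }\ (s,t) &&\text{if $r,s$ have the same source},\\
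(r,|r|-t)\ &\text{ to }\ (s,|s|-t) &&\text{if $r,s$ have the same receiver}.
\end{aligned}
$$
These gluings generate an equivalence relation. Let $K(r,s)$ be the class containing the two points of $r$ and $s$ that are glued at $t=|r\cap s|$.

**Theorem.** *In either setting, every network $N$ has the same PCD as exactly one reduced network $N^*$, up to isomorphism. The footprints of the internal vertices of $N^*$ are the sets*
$$
K(r,s)\quad\text{(general setting)},\qquad K(r,s)\cup K(\bar r,\bar s)\quad\text{(symmetric setting)},\tag{1}
$$
*where $r,s$ range over the siblings with $|r\cap s|>0$. In particular, every reduced network can be reconstructed from its PCD.*

Different pairs $r,s$ may give the same set in (1). Such a set counts once.

## 3. Proof

Let $x$ be an internal vertex. A *chain at $x$* is a sequence of routes through $x$ in which consecutive routes are siblings. For a route $r$ through $x$, its *bundle at $x$* is the set of routes joined to $r$ by a chain at $x$. In the symmetric setting it is the set of routes so joined to $r$ or to $\bar r$.

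The bundles partition the routes through $x$. In the symmetric setting this uses the fact that reversal carries chains to chains, which also shows that bundles are closed under reversal.

**Step 1. A vertex is separable if and only if it has more than one bundle.**

Given separating partitions, the index $i$ of a route is constant along chains. It is also unchanged by reversal when $S_i=R_i$. So it is constant on bundles, and both indices occur.

Conversely, let $S_1,R_1$ be the sources and receivers of one bundle, and let $S_2,R_2$ be those of the other bundles. Routes in different bundles are not siblings, so these are separating partitions. In the symmetric setting, closure under reversal gives $S_i=R_i$.

**Step 2. In a reduced network, every internal vertex $x$ is a junction.**

Suppose $x$ is not a junction. If two siblings pass through $x$, then $x$ lies in their common segment and is not an end of it. They therefore have the same predecessor and the same successor at $x$.

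By Step 1, it follows that all routes through $x$ have the same predecessor and successor there, up to interchanging the two in the symmetric setting. Since every edge is used, $x$ is trivial. This is a contradiction.

**Step 3. In a reduced network, the footprint of an internal junction $x=j(r,s)$ is the set (1).**

Let $p$ be a route through $x$, and let $q$ be a sibling of $p$. By (T), $x$ lies on $q$ exactly when its distance along $p$ from the common end of $p$ and $q$ is at most $|p\cap q|$. In that case the distance along $q$ is the same. In other words:

> The point $(p,t_p(x))$ is glued to a point of $q$ exactly when $x$ lies on $q$, and that point is then $(q,t_q(x))$.

Hence $K(r,s)$, which is the class of $(r,t_r(x))$, consists exactly of the points $(q,t_q(x))$ with $q$ joined to $r$ by a chain at $x$. In the symmetric setting we also have $x=j(\bar r,\bar s)$, so $K(\bar r,\bar s)$ consists of the points $(q,t_q(x))$ with $q$ joined to $\bar r$. By Step 1, the bundle of $r$ contains every route through $x$. So the set (1) is $F(x)$.

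Steps 2 and 3 show that the footprints of a reduced network are exactly the sets (1). This proves the formula and uniqueness.

**Step 4. Existence.**

Take the table of $N$ and edit it twice, without changing any position.

- Replace each internal vertex by new vertices, one for each of its bundles. On each route, use the new vertex belonging to that route's bundle.
- Then erase from all routes every internal vertex that is not a junction.

Let $N^*$ be the graph with routes read off the resulting table.

Siblings through a vertex lie in the same bundle, so the first edit changes any pair of siblings only by a renaming of vertices. After the second edit, two siblings still contain their junction, coincide on one side of it, and share no vertex on the other side. Thus both edits preserve (T) and the positions of all junctions. Hence $N^*$ is a network with the same PCD as $N$. In the symmetric setting both edits treat $r$ and $\bar r$ alike, so $N^*$ is symmetric.

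By construction, every edge of $N^*$ is used, and every internal vertex $x$ has one bundle and is a junction. By Step 1, $x$ is not separable. Suppose $x$ is the junction of siblings with the same source. They enter $x$ from one vertex and leave it to two other, distinct vertices. So $x$ has at least two out-neighbours and three neighbours, and is nontrivial in either setting. The case of a common receiver is the mirror image. Hence $N^*$ is reduced. ∎

### Remarks

1. The description of $K(r,s)$ by chains in Step 3 holds in every network. So $K(r,s)$ has at most one point on each route, and (1) can be computed by a finite search.
2. The three conditions are also necessary for reconstruction. If $N$ is not reduced, then $N^*$ is a different network with the same PCD.
3. The proof never uses that every pair of boundary vertices has a route. It applies unchanged to any prescribed set of source–receiver pairs, closed under reversal in the symmetric setting.

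## 4. Comparison with the conventions of [1]

This section is not needed for the proof. It shows that the Theorem has the full strength of [1, Theorem 2.1], and explains why we allow parallel edges.

The graphs in [1] have no parallel edges. Besides (T), two consistency conditions appear in this line of work.

- **(A)** Any two routes have empty or connected intersection in the underlying undirected graph.
- **(P)** Any two routes that both visit $x$ and later $y$ coincide between $x$ and $y$.

For graphs without parallel edges, (A) implies (P), and (P) implies (T).

Condition (A) follows the wording of Definition 1 in [1]. Applied to the routes $ab$ and $ba$, it would force symmetric routing. The condition actually used in the proofs of [1] is (T), stated there as equations (2)–(5). Condition (P) is the *path consistency* of the sequel [2].

We proved reconstruction and uniqueness under (T), so they hold under each of the three conventions. For existence, the exact situation is as follows.

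**Proposition.** *In either setting:*

(a) *If $N$ satisfies (P), then $N^*$ has no parallel edges.*

(b) *There is a network $N$ without parallel edges, satisfying (A), such that $N^*$ violates (P).*

(c) *There is a network $M$ without parallel edges such that $M^*$ has parallel edges.*

*Proof.* (a) In Step 4, the weight of an edge from a copy of $x$ to a copy of $y$ is the length of the segment from $x$ to $y$ on some route of $N$. Under (P), this length depends only on $x$ and $y$.

(b) Take a path $x,y,z$ of internal vertices. Attach boundary leaves $1,2,3$ to $x$, the leaf $4$ to $y$, and leaves $5,6,7$ to $z$. Route along this tree, in both directions, between any two leaves that lie together in one of the sets
$$\{1,2,3\},\qquad\{3,4,5\},\qquad\{5,6,7\},\qquad\{1,7\}.$$
Join every other pair of leaves by a direct edge, used as their route. All edges run in both directions and have weight 1. This network $N$ is symmetric and satisfies (A).

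The routes $12,13,23,21,31,32$ form a chain at $x$. Every other route through $x$ has an end in $\{1,2,3\}$, so it is a sibling of one of these six. Thus $x$ has one bundle, and it is the junction $j(12,13)$. In the same way, $z$ has one bundle and is a junction.

At $y$, the six routes within $\{3,4,5\}$ form a chain, and $y=j(43,45)$. The only other routes through $y$ are $17$ and $71$, and neither has a sibling through $y$.

So Step 4 erases $y$ from the routes $17$ and $71$ and changes nothing else. In $N^*$, the route $35$ is $3,x,y,z,5$, while the route $17$ is $1,x,z,7$. This violates (P).

(c) From the network $N^*$ in (b), delete the boundary vertex $4$ together with its edges and routes. Give the two direct edges between $x$ and $z$ weight 3. The result $M$ is symmetric, satisfies (T), and has no parallel edges.

As before, $x$ and $z$ are junctions with one bundle each. Now $y$ lies only on the routes $35$ and $53$, which are not siblings, so Step 4 erases it. Hence $M^*$ has two edges from $x$ to $z$, of weights 2 and 3. ∎

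By uniqueness, $N^*$ and $M^*$ are the only reduced networks with their respective data. So the existence clause of [1] is false if the reduced network is required to satisfy (A) or (P). It is also false under (T) if parallel edges are forbidden.

With (T) and parallel edges allowed, the clause holds without exception, by the Theorem. If the given network satisfies (A) or (P), then by part (a) parallel edges are not needed.
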